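# Complete Classification of Spin-F Monopole Charges in a Ladder of Atomic States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ladder of $N=2F+1$ atomic states, with detunings and nearest-neighbor couplings linear in three control parameters, hosts a spin-$F$ topological monopole. For $F=1$ the possible charges are known to be $0,\pm1,\pm2$. Here we determine the possible charges of all bands for every $F$. A list of band Chern numbers occurs if and only if it is antisymmetric, is majorized by the list of a spin in a magnetic field, and, for half-integer $F$, obeys one parity rule. This gives 5, 21, 69 and 466 charge vectors for $F=1,3/2,2,5/2$. The conditions follow from a sum rule over the vortices of the couplings. Every allowed vector is realized by a construction in which all vortices lie on the three coordinate axes, so that the charges can be read from populations at six parameter settings.

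---

*Introduction.*—An isolated level degeneracy in a three-dimensional parameter space is a quantized source of Berry flux [1]. For a spin $F$ in a magnetic field, the $2F+1$ bands carry Chern numbers $2F,2F-2,\dots,-2F$. Spin-tensor couplings can change these numbers while keeping the dispersion linear. Hu, Hou, Zhang and Zhang showed that the lowest band of a linear threefold degeneracy has charge $0$, $\pm1$ or $\pm2$ [2]. Hu and Zhang then showed that all three types arise in a ladder of three hyperfine states driven by two radio-frequency (rf) fields [3]. Spin-1 monopoles and their transitions have been observed in several experiments [4–6].

Reference [3] points to larger spins but leaves their charges undetermined. The results available beyond $F=1$ concern particular tridiagonal models [7], crossings protected by crystal symmetry [8,9], and the number of Weyl points into which a degeneracy can split [10]. The spin-1 pattern does not simply continue: a fourfold crossing can have Chern numbers $(-3,5,-5,3)$, which exceed those of a spin $3/2$ [9]. To our knowledge, the charges available to a ladder have not been classified for any $F>1$.

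In this paper, we give that classification for all $F$. We first express the charges through the zeros of the couplings, which yields three necessary conditions. We then construct a ladder for every charge vector that meets them. The combinatorial part of the construction is proved in the Supplementary Materials.

*Spin-F topological monopole.*—Consider $N=2F+1\ge2$ states, with one rf field on each of the $N-1$ links between neighbors. In the rotating frame,

$$
H(\mathbf R)=\sum_{s=1}^{N}\delta_s|s\rangle\langle s|+\sum_{\ell=1}^{N-1}\big(b_\ell|\ell\rangle\langle \ell+1|+\mathrm{H.c.}\big).\tag{1}
$$

The real detunings $\delta_s$ and complex couplings $b_\ell$ are arbitrary homogeneous linear functions of $\mathbf R=(x,y,z)$. We call $H$ a *ladder monopole* if its spectrum is nondegenerate for all $\mathbf R\ne0$. This class contains $\mathbf R\cdot\mathbf F$ and the three models of Ref. [3].

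Number the bands $j=1,\dots,N$ by increasing energy, and write $\bar j=N+1-j$ and $m=\lfloor N/2\rfloor$. The charges are

$$
C_j=\frac1{2\pi}\oint_{|\mathbf R|=1}\nabla\times\langle\psi_j|i\nabla\psi_j\rangle\cdot d\mathbf S .
$$

**Theorem.** An integer vector $(C_1,\dots,C_N)$ is the charge vector of a ladder monopole if and only if the following hold.

*I*) $C_{\bar j}=-C_j$ for all $j$.

*II*) $\sum_{j\in J}C_j\le d(N-d)$ for every set $J$ of $d$ bands.

*III*) If $N$ is even, $C_1+\dots+C_m\equiv m \pmod 2$.

Given *I*), condition *II*) says that $C$ is majorized by $(2F,2F-2,\dots,-2F)$. Equivalently, the $d$ largest of $|C_1|,\dots,|C_m|$ sum to at most $d(N-d)$. With $T=\sum_{r\le m}|C_r|$, the first cases are:

| $F$ | Conditions on $C_1,\dots,C_m$ | Number of vectors |
|---|---|---|
| $1/2$ | $T=1$ | 2 |
| $1$ | $T\le2$ | 5 |
| $3/2$ | $\lvert C_r\rvert\le3$; $T=0,2,4$ | 21 |
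| $2$ | $\lvert C_r\rvert\le4$; $T\le6$ | 69 |
| $5/2$ | $\lvert C_r\rvert\le5$; $\lvert C_r\rvert+\lvert C_{r'}\rvert\le8$ for $r\ne r'$; $T=1,3,5,7,9$ | 466 |

The second row is the result of Refs. [2,3]. In general the charges of the lower $m$ bands can be permuted and their signs flipped at will, so there are at least $2^m m!$ vectors. The crossing with charges $(-3,5,-5,3)$ cannot be deformed into a ladder without closing a gap.

*Coupling vortex and monopole charge.*—Suppose that the real and imaginary parts of each $b_\ell$ are linearly independent. On the unit sphere, $b_\ell$ then has exactly two zeros. One is a vortex $\mathbf n_\ell$, around which its phase winds by $+2\pi$ as seen from outside. The other is an antivortex at $-\mathbf n_\ell$.

At $\mathbf n_\ell$ the ladder breaks into a left part, with states $1,\dots,\ell$, and a right part. Each eigenstate lives on one part. Let $S_\ell$ be the set of the $\ell$ bands on the left. We claim that

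$$
C_j=\sum_{\ell=1}^{N-1}\big[\mathbf 1_{S_\ell}(j)-\mathbf 1_{S_\ell}(\bar j)\big],\tag{2}
$$

where $\mathbf 1_S$ is the indicator of $S$.

We use the standard method of counting zeros of one wave-function component [11,12]. Let $\psi$ be a locally smooth eigenvector of band $j$, with energy $E$ and components $\psi(s)$. Stokes' theorem in the gauge $\psi(1)>0$ shows that $C_j$ is minus the total winding number of the zeros of $\psi(1)$.

First assume that no two couplings share a zero. Where all couplings are nonzero, $\psi(1)=0$ would force $\psi=0$ through the three-term recursion. At $\pm\mathbf n_\ell$, the same argument shows that $\psi(1)=0$ exactly when $\psi$ lives on the right, and that $\psi(\ell+1)\neq0$ in that case. Near such a point, the first $\ell$ rows of the eigenvalue equation give

$$
\psi(1)=\frac{b_1\cdots b_\ell\,\psi(\ell+1)}{\det(E-H_{\rm left})},
$$

where $H_{\rm left}$ is the leading $\ell\times\ell$ block. The denominator is nonzero because the spectrum is nondegenerate. Hence $\psi(1)$ winds in the same way as $b_\ell$.

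Since $H(-\mathbf R)=-H(\mathbf R)$, band $j$ is on the left at $-\mathbf n_\ell$ exactly when $\bar j\in S_\ell$. Link $\ell$ therefore contributes the winding $[1-\mathbf 1_{S_\ell}(j)]-[1-\mathbf 1_{S_\ell}(\bar j)]$, which gives Eq. (2). Shared zeros can be separated by a small perturbation that changes neither the $C_j$ nor the $S_\ell$, so Eq. (2) holds for them as well.

Any ladder monopole can be perturbed into one covered by Eq. (2) without changing its charges. Condition *I*) is then immediate. For a set $J$ of $d$ bands, link $\ell$ contributes at most $\min(\ell,d)-\max(0,\ell+d-N)$. Thus

$$
\sum_{j\in J}C_j\le\sum_{\ell=1}^{N-1}\min(\ell,N-\ell,d,N-d)=d(N-d),
$$

which is *II*). For $N=2m$, Eq. (2) gives $\sum_{r\le m}C_r\equiv\sum_\ell|S_\ell|=m(2m-1)\equiv m \pmod 2$, which is *III*).

Equation (2) also accounts for the three types of Ref. [3].

- For $\mathbf R\cdot\mathbf F$, both vortices are at the south pole, with $S_1=\{1\}$ and $S_2=\{1,2\}$. Hence $C_1=2$.
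- Adding $\alpha zF_z^2$ with $\alpha>1$ reorders the levels there, so that $S_2=\{1,3\}$ and $C_1=1$.
- Adding instead $\beta x\{F_x,F_z\}/2$ with $\beta>2$ exchanges the vortex and antivortex of $b_2$, so that $S_2=\{2,3\}$ and $C_1=0$.

*Construction of all monopoles.*—The converse is harder, because the sets $S_\ell$ cannot be chosen independently. Each detuning has only three coefficients, while there are $N-1$ vortices.

A single common vortex axis, as in the examples above, is too rigid. To see this, take $N=2m$ and $\sum_{r\le m}C_r=m^2$. Every link must then contribute its maximum. All vortices therefore sit at the same pole, where the lower $m$ bands occupy the first $m$ states. Equation (2) becomes $C_r=\sigma(r)+\sigma'(r)-1$ for two permutations $\sigma,\sigma'$ of $1,\dots,m$. Recognizing such vectors is NP-complete [13].

Three axes remove the obstruction. A similar contrast between two and three summands is known for sums of uniform random variables [14]. Call a family of sets a *chain* if it is totally ordered by inclusion.

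**Proposition.** If $C$ satisfies *I*)–*III*), there are sets of bands $S_1,\dots,S_{N-1}$, with $|S_\ell|=\ell$, that satisfy Eq. (2) and can be divided into three chains.

Label the chains $x,y,z$. For each chain $a$, choose an ordering $\pi_a(1),\dots,\pi_a(N)$ of the bands in which all its sets are initial segments. Put

$$
\delta_s=x\,\pi_x(s)+y\,\pi_y(s)+z\,\pi_z(s),\qquad
5b_\ell=\begin{cases}y+iz,&S_\ell\text{ in chain }x,\\ z+ix,&S_\ell\text{ in chain }y,\\ x+iy,&S_\ell\text{ in chain }z.\end{cases}\tag{3}
$$

Away from the axes all couplings are nonzero. An eigenvector is then determined by its first component, so the spectrum is nondegenerate.

At the unit point of the positive $a$ axis, $H$ differs from $\mathrm{diag}(\pi_a)$ by a matrix of norm at most $2/5$. By Weyl's inequality, the ordered eigenvalues of each decoupled block lie within $2/5$ of its ordered diagonal entries. These entries are distinct integers, so the spectrum is nondegenerate here too, and likewise on the negative axis.

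This point is the vortex of every link in chain $a$. The same estimate shows that the bands to the left of such a link are $\{\pi_a(1),\dots,\pi_a(\ell)\}=S_\ell$. By Eq. (2), the ladder (3) has charge vector $C$. This proves the theorem.

As an example with $F=2$, take

$$
(\delta_s)=x(1,3,2,4,5)+y(1,2,4,3,5),\quad b_1=b_2=b_4=\tfrac{y+iz}{5},\quad b_3=\tfrac{z+ix}{5}.
$$

The sets are $\{1\},\{1,3\},\{1,2,4\},\{1,2,3,4\}$, so $C=(4,0,0,0,-4)$. The ground state keeps the full spin-2 charge, while all three inner bands are trivial.

*Experimental detection of monopole charge.*—Let $W_\ell(\mathbf R)$ be the total population of the first $\ell$ states for an atom in band $j$. At $\pm\mathbf n_\ell$ it equals 0 or 1, and Eq. (2) reads

$$
C_j=\sum_{\ell=1}^{N-1}\big[W_\ell(\mathbf n_\ell)-W_\ell(-\mathbf n_\ell)\big].
$$

Once the band is prepared, it suffices to measure each of these populations with error below $1/2$. No integration of the Berry curvature is needed, and the ladders (3) require at most six settings for any $F$. When all vortices coincide at $\mathbf n$, the sum reduces to $\langle F_z\rangle_{\mathbf n}-\langle F_z\rangle_{-\mathbf n}$. These are the pole polarizations used in Ref. [3] to distinguish charges 2 and 1.

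*Conclusion.*—We have determined all charge vectors of linear ladder monopoles of arbitrary spin and constructed a ladder for each one. Spin-tensor couplings within a ladder can redistribute the Berry flux in every way allowed by antisymmetry, majorization and parity. We have not optimized the energy gaps of the construction. The necessity of *II*) relies on nearest-neighbor couplings and does not extend to general multifold crossings.

## Supplementary Materials

We prove the Proposition. Section A gives two exchange lemmas. Section B divides the links into three classes and finds sets with the required charges. Section C turns each class into a chain without changing the charges.

### A. Exchange lemmas

For a list $I$ of integers in $[0,n]$, let $\mathcal B(I)$ consist of all sums $\sum_{s\in I}\mathbf 1_{A_s}$, where $A_s\subset\{1,\dots,n\}$ and $|A_s|=s$. Put $\lambda_r=\#\{s\in I:s\ge r\}$.

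The Gale–Ryser theorem [15] states that a nonnegative integer vector lies in $\mathcal B(I)$ if and only if, for each $d$, its $d$ largest entries sum to at most

$$
\lambda_1+\dots+\lambda_d=\sum_{s\in I}\min(d,s),
$$

with equality for $d=n$.

Call $u\in\mathcal B(I)$ *nested* if it is a permutation of $\lambda$. The sets $A_s$ can then be taken as initial segments of one ordering by decreasing $u$. A *plateau* of a vector is a maximal set of coordinates on which it is constant.

Entries $0$ and $n$ of $I$ only add a constant. We call the other entries *proper* and assume that they are distinct. They cut $[0,n]$ into intervals whose lengths are the plateau sizes of $\lambda$, and consecutive plateaus differ in value by 1. We write $e_p$ for the unit vectors.

**Lemma 1.** Let $u\in\mathcal B(I)$.

(a) If $u_p>u_{p'}$, then $u-e_p+e_{p'}\in\mathcal B(I)$.

(b) Suppose all plateaus of $\lambda$ have size at most $g$. The same conclusion holds if $p\neq p'$ lie in a plateau of $u$ of size greater than $g$. Consequently, any $g+1$ coordinates contain a pair $p\ne p'$ with $u-e_p+e_{p'}\in\mathcal B(I)$.

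(c) Suppose the proper entries of $I$ differ by at least $g$, and $u$ is not nested. Then $u$ is constant on some set $Q$ of $g+1$ coordinates such that $u+e_p-e_{p'}\in\mathcal B(I)$ for all $p\ne p'$ in $Q$. Each such move increases $|u|^2$ by 2.

*Proof.* For (a), some $A_s$ contains $p$ but not $p'$. Replace $p$ by $p'$ in that set.

For the other parts, sort $u$ decreasingly and put $\Delta(d)=\sum_{r\le d}(\lambda_r-u_r)\ge0$. If $[a,b]$ is a plateau of $u$, then $\Delta$ is concave on $[a-1,b]$. Unless it vanishes identically there, it is at least 1 on $[a,b-1]$. Moving one unit between two coordinates of this plateau raises the sorted partial sums by 1 on $[a,b-1]$ and leaves the others unchanged. All such moves are therefore allowed when $\Delta\not\equiv0$ on $[a-1,b]$.

In (b), $\lambda$ is not constant on $[a,b]$, so this condition holds. The last statement of (b) follows by using (a) whenever $u$ is not constant on the given coordinates.

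In (c), choose $r<r'$ with $u_r<\lambda_r$, $u_{r'}>\lambda_{r'}$, and $u=\lambda$ strictly between them. Then $\lambda_r>u_r\ge u_{r'}>\lambda_{r'}$. The intermediate value $u_r$ is taken by $\lambda$ at least $g$ times, all between $r$ and $r'$. The plateau of $u$ through $r$ thus has at least $g+1$ elements, and $\Delta(r)>0$. ∎

The next lemma uses exchanges that alternate between two orderings, in the spirit of Ref. [16].

**Lemma 2.** Let $D_1,D_2\in\mathbb Z^n$ each take consecutive integer values. Suppose their highest and lowest plateaus have size 1 or 2, and all other plateaus have size 2. Then any set $Q$ of five coordinates contains $p\ne p'$ such that $D_1+D_2-e_p+e_{p'}$ is the sum of a permutation of $D_1$ and a permutation of $D_2$.

*Proof.* Among all pairs of permutations with the same sum $D_1+D_2$, choose one that maximizes $\sum_{v\in Q}D_1(v)$. The two-element plateaus form two matchings, and a union of two matchings is bipartite. We can therefore split the coordinates into $V_1$ and $V_2$ so that every two-element plateau meets both.

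Define a directed graph $G$ as follows. For $a=1,2$, draw an arc $v\to w$ of type $a$ when $v\in V_a$, $w\notin V_a$ and $D_a(w)=D_a(v)-1$. All in-degrees and out-degrees are at most 1. The components are thus directed cycles and paths, with isolated vertices counted as paths.

To *apply* an arc of type $a$, exchange the values of $D_a$ at its ends. This changes $D_1+D_2$ by $-e_v+e_w$. Arcs of the same type are vertex-disjoint, so any collection of arcs can be applied together.

Define $G'$ in the same way with $V_1$ and $V_2$ interchanged. If a component of $G$ or $G'$ contains two elements of $Q$, we apply the directed path between them and are done. Suppose that no component does.

For each $a$, two consecutive plateaus of size 2 give two arcs in $G$ and $G'$ together. Consecutive plateaus of sizes 1 and 2 give one. As $n\ge5$, this makes $n-2$ arcs of each type. The two graphs therefore have $2n-2(n-2)=4$ path components in total.

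Each $v\in Q$ belongs to the second class in exactly one of the two graphs. If it lay on a cycle there, the arc entering it would have type 1. Applying that cycle would preserve $D_1+D_2$, raise $D_1(v)$, and leave the rest of $Q$ untouched. This contradicts maximality. The five elements of $Q$ thus lie on five different path components, but there are only four. ∎

### B. Sets with the required charges

Relabeling the bands by a permutation that commutes with $j\mapsto\bar j$ preserves the statement of the Proposition. We may therefore assume $C_1\ge\dots\ge C_m\ge0$.

Put $T=\sum_{r\le m}C_r$, and let $k$ be the least positive integer with $T\le k(N-k)$. By *II*), $k\le m$. Choose $\kappa\in\{k-1,k\}$ with $m-\kappa$ odd, and write

$$
m=\kappa+2q+1,\qquad q\ge0 .
$$

**Links and colors.** For odd $N$, we set the middle band aside until the end, since it does not contribute to Eq. (2). The *size* of a link is the number of other bands in its set. We use one ordinary link of each size $s=1,\dots,2m-1$. With $t=s-\kappa$, its color is

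- $x$, if $t\le0$ is even, or $t\in\{4,8,\dots,4q\}$, or $t\ge4q+3$ is odd;
- $y$, if $t>0$ and $t\equiv2\pmod4$;
- $z$, if $t\le4q+1$ is odd, or $t\ge4q+4$ and $t\equiv0\pmod4$.

For odd $N$ there is one extra link, of color $y$ and size $\nu$. We take $\nu=\kappa$ for odd $T$ and $\nu=m$ for even $T$, except that $\nu=0$ when $T=0$ and $m$ is even. For even $N$ there is no extra link, and we put $\nu=0$. In all cases, using *III*) for even $N$,

$$
m+\nu\equiv T\pmod 2.\tag{S1}
$$

**Sign words.** Assign to each color a word of $m$ pluses and $m$ minuses. A plus stands for a band $r\le m$, and a minus for a band $\bar r$. For $x$ and $y$ we use, respectively,

$$
+^{\kappa}\,(+\,+\,-\,-)^{q}\,(+\,-)\,-^{\kappa}\qquad\text{and}\qquad +^m\,-^m .
$$

The word for $z$ is chosen below.

For a link of size $s$, let $\alpha$ count the pluses among the first $s$ letters of its word, and let $\beta$ count the minuses among the remaining letters. We seek its set in the form

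$$
S=A\cup\{\bar r:r\le m,\ r\notin B\},\qquad A,B\subset\{1,\dots,m\},\quad |A|=\alpha,\quad |B|=\beta .
$$

This set has $s$ elements and contributes $\mathbf 1_A+\mathbf 1_B-1$ to $(C_1,\dots,C_m)$. By the Gale–Ryser theorem, sets with total contribution $C$ exist provided that

$$
C_1+\dots+C_d\le\Lambda(d):=\sum_{\rm links}\big[\min(d,\alpha)+\min(d,\beta)-d\big]\tag{S2}
$$

for all $d\le m$, with equality for $d=m$.

The function $\Lambda$ is concave. Each link contributes to $\Lambda(m)$ the excess of pluses over minuses in its first $s$ letters. This excess has the parity of $s$, so $\Lambda(m)\equiv T\pmod 2$ by Eq. (S1).

Say that a word has *depth* at least $d$ if it begins with $d$ pluses and ends with $d$ minuses. The $x$ and $y$ words have depth at least $\kappa+1\ge k$. If all three words have depth at least $d$, each link contributes $\min(d,s,2m-s)$ to $\Lambda(d)$, and so

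$$
\Lambda(d)=P(d):=d(2m-d)+\min(d,\nu).
$$

We have

$$
C_1+\dots+C_d\le P(d)\quad(d<k),\qquad T\le P(k).\tag{S3}
$$

This is trivial for $T=0$. For $T>0$, we have $P(d)=d(N-d)$ for all $d\le k$, with one exception: $N$ and $T$ are odd, $\nu=k-1$, and $d=k$. In that case $P(k)=k(N-k)-1\ge T$, because $k(N-k)$ is even.

**Choice of the $z$ word.** Let $w_d=+^d-^{m-d}+^{m-d}-^d$, and let $M(d)$ be the value of $\Lambda(m)$ when the $z$ word is $w_d$.

Write $h=\min(s,2m-s)$ and $(a)_+=\max(a,0)$. The excess of an ordinary link is $\min(\kappa,h)$ for color $x$, $h$ for color $y$, and $\min(d,h)-(h-d)_+$ for color $z$. The ordinary links with $h\ge\kappa$ are those with $0\le t\le4q+2$. Summing over ordinary links gives:

| | $d=\kappa-1\ge0$ | $d=\kappa$ | $d=\kappa+1$ |
|---|---|---|---|
| $X=\sum_x[\min(\kappa,h)-\min(d,h)]$ | $q+1$ | $0$ | $-q$ |
| $Y=\sum_y(h-d)_+$ | $(q+1)^2$ | $q(q+1)$ | $q^2$ |
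| $Z=\sum_z(h-d)_+$ | $2(q+1)^2$ | $2q^2+2q+1$ | $2q^2$ |

In this notation,

$$
\begin{aligned}
M(d)-P(d)&=X+Y-Z+(\nu-d)_+,\\
M(m)-P(d)&=X+Y+Z+(\nu-d)_+ .
\end{aligned}
$$

Since $\nu\le\kappa+2q+1$, the first difference is at most $q-q^2\le0$ for $d=\kappa,\kappa+1$. It is at most 2 for $d=\kappa-1$. The second difference is at least $3q^2-q\ge0$ for $d=\kappa+1$. As $P$ is increasing on $[0,m]$, we obtain

$$
M(m)\ge T,\qquad M(k)\le P(k).\tag{S4}
$$

We also have $M(k-1)\le T$, as the following two cases show.

- If $T>0$, then $T>(k-1)(N-k+1)\ge P(k-1)$. Hence $M(k-1)\le P(k-1)+2\le T+1$, and parity excludes the value $T+1$.
- If $T=0$, then $k=1$, and either $\kappa=0$, or $\kappa=1$ and $\nu=0$. The table gives $M(0)\le0$ in both cases.

Now pass through $w_m,w_{m-1},\dots,w_{k-1}$ by adjacent exchanges $(+\,-)\to(-\,+)$. Between $w_{d+1}$ and $w_d$, keep the first and last $d$ letters fixed.

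Each exchange either leaves $\Lambda$ unchanged or lowers both $\alpha$ and $\beta$ of one link by 1. Thus $\Lambda(m)$ falls in steps of 0 or 2, and $\Lambda(k)-\Lambda(m)$ never decreases. By the endpoint bounds and parity, some word in the sequence has $\Lambda(m)=T$. We take it as the $z$ word.

Its depth is at least $k-1$, so Eq. (S3) gives Eq. (S2) for $d<k$. If the word occurs no later than $w_k$, then $\Lambda(k)=P(k)\ge T$. If it occurs later, then $\Lambda(k)-T\ge P(k)-M(k)\ge0$ by Eq. (S4). In either case concavity gives $\Lambda(d)\ge T$ for $k\le d\le m$. This proves Eq. (S2), so the required sets exist.

### C. Reduction to three chains

Summing over the links of each color, define

$$
D_1=\sum_x\mathbf 1_A,\quad D_2=\sum_x\mathbf 1_B,\quad E_1=\sum_y\mathbf 1_A,\quad E_2=\sum_y\mathbf 1_B
$$

in $\mathbb Z^m$, and $U=\sum_z\mathbf 1_S$ in $\mathbb Z^{2m}$. If $n_{xy}$ links have color $x$ or $y$, then

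$$
C_r=(D_1+D_2+E_1+E_2)(r)+U(r)-U(\bar r)-n_{xy}.\tag{S5}
$$

Each of the five vectors lies in its own set $\mathcal B(I)$. The proper entries of these lists can be read from the colors and words:

- For $D_1$, they are all integers in $(0,m)$ with the parity of $\kappa$.
- For $D_2$, they are all the other integers in $(0,m)$.
- For $E_1$, they lie in $\{\kappa,\kappa+2,\kappa+6,\kappa+10,\dots\}$ and are distinct, so they differ by at least 2.
- For $E_2$, they are all integers in $(0,m)$ in one residue class modulo 4.
- For $U$, they are the sizes of the $z$ links, which differ by at least 2.

We make the five vectors nested in four stages. Every step preserves Eq. (S5), keeps each vector in its set $\mathcal B(I)$, and leaves the previously treated vectors nested. It also raises the squared norm of the vector being treated. Each stage therefore terminates.

**Stage 1: $U$.** If $U$ is not nested, Lemma 1(c) supplies three bands. Two of them have the same sign, so they are $r,r'$ or $\bar r,\bar r'$. A move between them changes the right side of Eq. (S5) by $\pm(e_r-e_{r'})$, and we may choose the sign.

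The combined list for $D_1+D_2$ contains each of $1,\dots,m-1$ once. By Lemma 1(b) with $g=1$, this sum admits a transfer between $r$ and $r'$ in at least one direction. Make that transfer, split the result again into $D_1$ and $D_2$, and choose the move of $U$ that cancels it.

**Stage 2: $D_1$.** If $D_1$ is not nested, Lemma 1(c) supplies three coordinates. By Lemma 1(b) with $g=2$, two of them admit a transfer in $D_2$. Make it together with the opposite move in $D_1$. At the end of this stage, $D_1$ has the plateau structure assumed in Lemma 2.

**Stage 3: $D_2$, then $E_1$.** If the vector being treated is not nested, Lemma 1(c) supplies a set $Q$ of three coordinates. We must change $D_1+E_2$ by $-e_p+e_{p'}$ for some $p\ne p'$ in $Q$, keeping $D_1$ nested.

If $E_2$ is not constant on $Q$, use Lemma 1(a). If $Q$ lies in a plateau of $E_2$ with at least five elements, use Lemma 1(b) with $g=4$.

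Otherwise, let $c$ be the value of $E_2$ on $Q$. Call a coordinate a *donor* if it lies in $Q$ or has $E_2<c$. Call it an *acceptor* if it lies in $Q$ or has $E_2>c$. At most one coordinate is neither.

The plateaus of $D_1$ have size at most 2, so there are $v,v'\in Q$ with $D_1(v)>D_1(v')$. Let $w$ be a donor with the smallest value of $D_1$ exceeding $D_1(v')$. The plateau just below $w$ either contains $v'$, or has two elements and no donor. In both cases it contains an acceptor $w'$.

Exchange the values of $D_1$ at $w$ and $w'$. This changes $D_1$ by $-e_w+e_{w'}$ and keeps it nested. Choose distinct $p,p'\in Q$, with $p=w$ if $w\in Q$ and $p'=w'$ if $w'\in Q$. Change $E_2$ by

$$
(-e_p+e_w)+(-e_{w'}+e_{p'}).
$$

The two brackets involve disjoint coordinates, and each is either zero or allowed by Lemma 1(a). The total change is $-e_p+e_{p'}$, which we cancel by the move $+e_p-e_{p'}$ in the vector being treated.

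**Stage 4: $E_2$.** If $E_2$ is not nested, Lemma 1(c) with $g=4$ supplies five coordinates. Both $D_1$ and $D_2$ now satisfy the assumptions of Lemma 2. We can therefore change their sum by $-e_p+e_{p'}$ for two of these coordinates, keeping both nested. Cancel this by the move $+e_p-e_{p'}$ in $E_2$.

**Assembly.** All five vectors are now nested. In the $x$ word, replace the pluses by the bands $r$ in order of decreasing $D_1(r)$. Replace the minuses by the bands $\bar r$ in order of increasing $D_2(r)$. Do the same for $y$, using $E_1$ and $E_2$. For $z$, order the $2m$ bands by decreasing $U$.

Give each link of size $s$ the first $s$ bands in the ordering of its color. These sets form three chains and reproduce the five vectors. By Eq. (S5), they satisfy Eq. (2).

For even $N$ this completes the proof. For odd $N$, add the middle band to the set of the extra link and to every set of size greater than $\nu$. The three chains and Eq. (2) are preserved, and the cardinalities become $1,2,\dots,N-1$. ∎
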